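\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
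\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\numberwithin{equation}{section}

\begin{document}
\title{The normalization of an algebra at a weight in the real Grothendieck group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Around a point of the $g$-fan of a finite dimensional algebra $A$, the wall-chamber structure is described by another algebra, the $\tau$-tilting reduction. We extend this construction to every weight $\theta\in K_0(\proj A)_\R$. The resulting algebra $\Lambda_\theta$, which we call the normalization of $A$ at $\theta$, is a union of finite dimensional algebras having the same semistable categories as $A$ around $\theta$. It is finite dimensional at every lattice point, and on the $g$-fan it is Morita equivalent to the $\tau$-tilting reduction. If $A$ is $g$-tame, then every lattice point $\theta$ is a radical vector of the Euler form given by $\Lambda_\theta$, and a lattice point outside the $g$-fan has a canonical null root. As an application, Demonet's lattice point conjecture is equivalent to the finite dimensionality of $\Lambda_\theta$ for one weight outside the $g$-fan.
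\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background: $\tau$-tilting reduction and non-rigid weights}

Let $A$ be a finite dimensional algebra over a field $K$. We call the elements of the real Grothendieck group $K_0(\proj A)_\R$ \emph{weights}. A weight $\theta$ determines the wide subcategory $\W_\theta$ of \emph{$\theta$-semistable modules} \cite{K} and two torsion pairs $(\T_\theta,\oF_\theta)$ and $(\oT_\theta,\F_\theta)$ \cite{BKT}. These give rise to the wall-chamber structure \cite{BST} and to the TF equivalence \cite{A}. A weight is \emph{rigid} if it lies in the support of the $g$-fan, that is, in the cone $C^\circ(U)$ of some 2-term presilting complex $U$. The algebra $A$ is \emph{$g$-tame} \cite{AY} if rigid weights are dense.

The basic tool at a rigid weight is the \emph{$\tau$-tilting reduction} of Jasso \cite{J}. It provides a finite dimensional algebra $B_U$ with $\W_\theta\simeq\modu B_U$ for $\theta\in C^\circ(U)$. Asai showed that $B_U$ controls the semistable categories and the TF equivalence on the open interval neighborhood $D^\circ(U)$ \cite{A}, and he later determined the TF equivalence classes on its closure \cite{A-int}.

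Much less is known around a non-rigid weight. The closure of its TF equivalence class is a simplicial cone by Yan--Zhu \cite{YZ}. Over an algebraically closed field, Mousavand--Paquette \cite{MP2} proved that a non-rigid lattice point forces infinitely many stable modules of one dimension. The second brick-Brauer--Thrall conjecture would therefore follow from \emph{Demonet's conjecture} \cite[Question 3.49]{D}, which predicts that every brick infinite algebra has a non-rigid lattice point.

For a hereditary algebra, non-rigid weights are detected by the Euler form. For a general algebra, the Euler form can be positive at a non-rigid weight, even if $A$ acts faithfully on the semistable modules; see Example \ref{Ex_main}. The aim of this paper is to construct the analogue of $B_U$ at an arbitrary weight, and to show that for $g$-tame algebras it restores the role of the Euler form.

\subsection{The main result on the normalization $\Lambda_\theta$}

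A homomorphism $A\to\Gamma$ of finite dimensional algebras sends a weight $\eta$ of $A$ to a weight $\eta_\Gamma$ of $\Gamma$. We call it a \emph{local equivalence at $\theta$} if, for all $\eta$ near $\theta$, restriction of scalars preserves and reflects the semistable torsion pairs and gives an equivalence $\W_{\eta_\Gamma}\to\W_\eta$. In this case the walls, the TF equivalence and the $g$-fan of $A$ around $\theta$ are pulled back from $\Gamma$; see Proposition \ref{Prop_local}.

\begin{Thm}[Theorems \ref{Thm_local}, \ref{Thm_finite}, \ref{Thm_vanish} and \ref{Thm_rigid}]\label{Thm_intro_1}
For any finite dimensional algebra $A$ and any weight $\theta$, there is a canonical algebra homomorphism $A\to\Lambda_\theta$ with the following properties.
\begin{enumerate}
\item The algebra $\Lambda_\theta$ is a directed union of finite dimensional subalgebras $\Gamma$ such that $A\to\Gamma$ is a local equivalence at $\theta$.
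\item If $\theta$ is a lattice point or a rigid weight, then $\Lambda_\theta$ is finite dimensional.
\item Let $U,V$ be 2-term complexes in $\proj A$ with $H^0(U)\in\T_\theta$ and $H^{-1}(\nu V)\in\F_\theta$. Then
\[
\Hom(U,V\otimes_A\Lambda_\theta[i])=0\qquad(i\ne1).
\]
\item If $\theta\in C^\circ(U)$ for a 2-term presilting complex $U$, then $\Lambda_\theta$ is Morita equivalent to $B_U$. Moreover, $\theta$ is rigid if and only if $\Lambda_\theta$ is finite dimensional and $\theta_{\Lambda_\theta}=0$.
\end{enumerate}
\end{Thm}

We call $\Lambda_\theta$ the \emph{normalization} of $A$ at $\theta$. In general it is not a factor algebra of $A$. It is obtained from a factor algebra by adjoining operators which act on all semistable modules near $\theta$.

The construction is modeled on the passage from a homogeneous coordinate ring to its section ring. The closest precedent in $\tau$-tilting theory that we know is Aoki's sign decomposition \cite{Ao}; see also \cite[Theorem 4.23]{AHIKM}. It shows that one orthant of the $g$-fan does not change when the elements going from negative to positive vertices are deleted. The normalization goes in the opposite direction, and the simple modules at these vertices are replaced by arbitrary modules in $\F_\theta$ and $\T_\theta$.

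\subsection{The Euler form of the normalization}

A homomorphism $A\to\Gamma$ to a finite dimensional algebra gives an integral bilinear form and a quadratic form on $K_0(\proj A)_\R$ by
\[
\langle[P],[P']\rangle_\Gamma:=\dim_K\Hom_\Gamma(P\otimes_A\Gamma,P'\otimes_A\Gamma),\qquad q_\Gamma(x):=\langle x,x\rangle_\Gamma .
\]
Our second result says that, after normalization, a non-rigid lattice point of a $g$-tame algebra behaves like the defect of a Euclidean quiver.

\begin{Thm}[Theorems \ref{Thm_radical} and \ref{Thm_nonrigid}]\label{Thm_intro_2}
Let $A$ be $g$-tame, and let $\theta$ be a non-rigid weight such that $\Lambda:=\Lambda_\theta$ is finite dimensional. For example, $\theta$ can be any non-rigid lattice point.
\begin{enumerate}
\item We have $\langle\theta,x\rangle_\Lambda+\langle x,\theta\rangle_\Lambda=0$ for all $x\in K_0(\proj A)_\R$. The linear form $\langle ?,\theta\rangle_\Lambda$ is given by a nonzero vector $\delta\in K_0(\modu A)_\R$ with nonnegative coordinates and $\theta(\delta)=0$.
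\item In the smallest rational subspace containing $\theta$, all weights near $\theta$ are non-rigid.
\item There are indecomposable $\tau$-rigid $\Lambda$-modules $M_1,M_2,\ldots$ with
\[
\dim_K\End_\Lambda(M_k)/(\dim_K M_k)^2\to0 .
\]
\end{enumerate}
\end{Thm}

The property (3) is the \emph{$\tau$-convergence} of Mousavand--Paquette. They showed that it yields a non-rigid lattice point \cite[Theorem 1.3]{MP1}, and our proof of (2) uses the same idea of passing from a real zero of an Euler form to rational ones. In the remark after \cite[Corollary F]{MP2}, they propose $\tau$-convergence as a route to Demonet's conjecture, and note that a minimal brick infinite $g$-tame algebra need not have it. By (3), for a $g$-tame algebra it always holds after normalizing at a non-rigid lattice point.

\subsection{The relationship to Demonet's conjecture}

The two theorems give the following criterion, with no assumption on $A$ or $K$.

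\begin{Cor}[Corollary \ref{Cor_Demonet}]
A finite dimensional algebra has a non-rigid lattice point if and only if $\Lambda_\theta$ is finite dimensional for some non-rigid weight $\theta$.
\end{Cor}

We do not prove Demonet's conjecture. We do not know whether $\Lambda_\theta$ is finite dimensional at every irrational weight. A positive answer for $g$-tame algebras would imply the conjecture, and also the density of rational points in the non-rigid region of such algebras.

\subsection{The organization}

Section \ref{Sec_pre} collects known results and introduces local equivalences. In Section \ref{Sec_norm}, we construct $\Lambda_\theta$ and prove Theorem \ref{Thm_intro_1} (1)(2). Section \ref{Sec_vanish} proves the vanishing theorem and treats rigid weights. The results on Euler forms are obtained in Section \ref{Sec_main}.

\subsection*{Conventions}

The field $K$ is arbitrary, and $D:=\Hom_K(?,K)$. The zero ring is allowed as an algebra. Modules are right modules, and $\modu A$ is the category of finite dimensional ones. The Nakayama functor is denoted by $\nu$, and $\Hom$ between complexes is taken in the derived category.

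A \emph{bimodule} means a module over $A^{\mathrm e}:=A^{\mathrm{op}}\otimes_KA$. When we say that a bimodule belongs to a subcategory of $\modu A$, we refer to its right action. The right action on the dual bimodule $DM$ comes from the left action on $M$.

For $Y\in\modu A$, linear operators on $Y$ are written on the right. Thus $A\to\End_K(Y)$ is an algebra homomorphism, and $\End_K(Y)\simeq DY\otimes_KY$ as bimodules. As right modules, this bimodule and its dual are direct sums of copies of $Y$.

\section{Preliminary on the real Grothendieck group}\label{Sec_pre}

\subsection{Semistable torsion pairs and interval neighborhoods}

A weight is a linear form on $K_0(\modu A)_\R$ via $[P](M)=\dim_K\Hom_A(P,M)$. For a weight $\theta$, set
\begin{align*}
\T_\theta&:=\{M\mid\theta(X)>0\text{ for every nonzero factor module $X$ of $M$}\},\\
\F_\theta&:=\{M\mid\theta(X)<0\text{ for every nonzero submodule $X$ of $M$}\}.
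\end{align*}
The classes $\oT_\theta$ and $\oF_\theta$ are defined by the corresponding weak inequalities, and $\W_\theta:=\oT_\theta\cap\oF_\theta$. Then $(\T_\theta,\oF_\theta)$ and $(\oT_\theta,\F_\theta)$ are torsion pairs \cite{BKT}. We write $\mathrm t_\theta M$ and $\overline{\mathrm t}_\theta M$ for the respective torsion submodules of $M$. If $\theta-\eta$ is nonnegative on all modules, then
\begin{equation}\label{Eq_mono}
\T_\eta\subset\T_\theta,\qquad\oT_\eta\subset\oT_\theta,\qquad\F_\theta\subset\F_\eta,\qquad\oF_\theta\subset\oF_\eta .
\end{equation}

A \emph{conical neighborhood} of $\theta$ means an open convex set of weights which contains $\theta$ and is stable under positive scalars. For $P,R\in\modu A$, we define the \emph{interval neighborhood}
\[
D^\circ(P,R):=\{\eta\in K_0(\proj A)_\R\mid P\in\T_\eta,\ R\in\F_\eta\}.
\]
It is cut out by finitely many strict linear inequalities, so it is a conical neighborhood of each of its points. The set $D^\circ(U)$ of \cite{A-int} is $D^\circ(H^0(U),H^{-1}(\nu U))$. We will often use that
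\begin{equation}\label{Eq_orth}
\Hom_A(P,Y)=0=\Hom_A(Y,R)\qquad(\eta\in D^\circ(P,R),\ Y\in\W_\eta).
\end{equation}

\subsection{Silting cones}

A \emph{2-term complex} is a complex $U=(U^{-1}\to U^0)$ in $\proj A$. It is \emph{presilting} if $\Hom(U,U[1])=0$. We do not assume it to be basic. The classes of the nonisomorphic indecomposable summands $U_1,\ldots,U_m$ of such a complex are part of a basis of $K_0(\proj A)$, and $U$ is \emph{silting} if they form a basis \cite{AIR}. We set $C^\circ(U):=\sum_i\R_{>0}[U_i]$, with $C^\circ(0)=\{0\}$. The union of these cones is denoted by $\Cone$. It contains the closure of each $C^\circ(U)$. A rational weight is rigid precisely when a positive multiple of it is the class of a 2-term presilting complex.

We use the following known results.

\begin{Prop}\label{Prop_known}
Let $A$ be a finite dimensional algebra.
\begin{enumerate}
\item \cite[Proposition 3.11]{A} If $U$ is 2-term presilting and $\theta\in C^\circ(U)$, then
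\[
\T_\theta=\Fac H^0(U),\qquad\F_\theta=\Sub H^{-1}(\nu U),\qquad\oT_\theta=\{M\mid\Hom(U,M[1])=0\}.
\]
\item \cite[Theorem 3.8]{J} In the setting of (1), $\W_\theta\simeq\modu B_U$ for a finite dimensional algebra $B_U$.
\item \cite[Theorem 3.17]{A} Any nonempty connected open set of weights on which $\W_\eta=0$ is contained in $C^\circ(S)$ for a 2-term silting complex $S$.
\item \cite[Theorem 2.17]{A} Two weights are TF equivalent, that is, have the same semistable torsion pairs, if and only if $\W_\eta$ is constant on the segment joining them.
\item \cite[Theorem 4.7]{A} All weights are rigid if and only if $A$ is brick finite.
\end{enumerate}
\end{Prop}

Bongartz completion gives the next property.

\begin{Lem}\label{Lem_Bongartz}
If $\theta$ is rigid, then there is a 2-term silting complex $S$ such that $\theta+t[A]\in C^\circ(S)$ for all sufficiently small $t>0$.
\end{Lem}

\begin{proof}
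Let $\theta\in C^\circ(U)$. Take a triangle $A\to V\to U'\to A[1]$ whose last morphism is a right $(\add U)$-approximation. Then $S:=U\oplus V$ is 2-term silting \cite[Proposition 2.16]{Ai}. We have $\theta+t[A]=(\theta-t[U'])+t[V]$, and the first summand lies in $C^\circ(U)$ for small $t$.
\end{proof}

\subsection{Local equivalences}

Let $A\to\Gamma$ be a homomorphism of finite dimensional algebras. The functor $?\otimes_A\Gamma$ induces a linear map $\eta\mapsto\eta_\Gamma$ on weights. It satisfies $\eta_\Gamma(X)=\eta(X_A)$ for $X\in\modu\Gamma$.

\begin{Def}
Let $\Omega$ be a conical neighborhood of $\theta$. We call $A\to\Gamma$ a \emph{local equivalence on $\Omega$} if the following hold for all $\eta\in\Omega$.
\begin{enumerate}
\item[(a)] A $\Gamma$-module $X$ belongs to $\T_{\eta_\Gamma}$ if and only if $X_A\in\T_\eta$, and similarly for $\oT$, $\F$ and $\oF$.
\item[(b)] Restriction of scalars gives an equivalence $\W_{\eta_\Gamma}\to\W_\eta$.
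\end{enumerate}
If such an $\Omega$ exists, we speak of a \emph{local equivalence at $\theta$}.
\end{Def}

Local equivalences preserve the structures on the real Grothendieck group as follows.

\begin{Prop}\label{Prop_local}
Let $A\to\Gamma$ be a local equivalence on $\Omega$.
\begin{enumerate}
\item If $U$ is 2-term presilting and $C^\circ(U)\cap\Omega\neq\emptyset$, then $U\otimes_A\Gamma$ is presilting.
\item A weight $\eta\in\Omega$ is rigid if and only if $\eta_\Gamma$ is rigid.
\item Two weights $\eta,\zeta\in\Omega$ are TF equivalent if and only if $\eta_\Gamma,\zeta_\Gamma$ are.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Take $\eta\in C^\circ(U)\cap\Omega$, and set $M:=H^0(U)\in\T_\eta$. For $X\in\oF_{\eta_\Gamma}$, the condition (a) gives $\Hom_\Gamma(M\otimes_A\Gamma,X)=\Hom_A(M,X_A)=0$. Thus $M\otimes_A\Gamma\in\T_{\eta_\Gamma}$, and its restriction lies in $\T_\eta$. Since $U$ is 2-term, Proposition \ref{Prop_known} (1) yields
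\[
\Hom(U\otimes_A\Gamma,U\otimes_A\Gamma[1])\simeq\Hom(U,(M\otimes_A\Gamma)_A[1])=0 .
\]

(2) The ``only if'' part follows from (1). Assume that $\eta_\Gamma$ is rigid, and take $S$ for $\eta_\Gamma$ as in Lemma \ref{Lem_Bongartz}. The set $\{\zeta\in\Omega\mid\zeta_\Gamma\in C^\circ(S)\}$ is open and convex, and contains $\eta+t[A]$ for small $t>0$. We have $\W_\zeta=0$ on this set by (b). By Proposition \ref{Prop_known} (3), it lies in one silting cone of $A$. The closure of that cone contains $\eta$.

(3) By (a) and (b), $\W_{\xi_\Gamma}$ is the preimage of $\W_\xi$ under restriction, and $\W_\xi$ is the essential image of $\W_{\xi_\Gamma}$. So one of them is constant for $\xi\in[\eta,\zeta]$ if and only if the other is. Now apply Proposition \ref{Prop_known} (4).
\end{proof}

\section{The normalization $\Lambda_\theta$}\label{Sec_norm}

\subsection{Our strategy}

Fix a weight $\theta$. If $A\to\Gamma$ is a local equivalence at $\theta$, then $\Gamma$ acts on every $A$-module which is semistable for a weight near $\theta$. We therefore look for $\Gamma$ inside an algebra consisting of all families of operators on these modules.

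For a conical neighborhood $\Omega$ of $\theta$, let $\W(\Omega)$ be the set of modules in a fixed skeleton of $\modu A$ which lie in $\W_\eta$ for some $\eta\in\Omega$. We set
\[
\E(\Omega):=\prod_{Y\in\W(\Omega)}\End_K(Y),\qquad\E:=\varinjlim_\Omega\E(\Omega),
\]
where $\Omega$ shrinks and the transition maps are the projections. Let $A_0$ be the image of the homomorphism $A\to\E$. The algebra $\E$ is very large, but its finite dimensional subbimodules are restricted as follows.

\begin{Lem}\label{Lem_germ}
Let $X\subset\E$ be a finite dimensional subbimodule containing $1$.
\begin{enumerate}
\item For sufficiently small $\Omega$, the inclusion lifts to a bimodule homomorphism $X\to\E(\Omega)$ preserving $1$. If $X$ is a subalgebra, then the lift can be chosen multiplicative.
\item We have $X\in\oF_\theta$ and $DX\in\oT_\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Lift a basis of $X$. The required properties amount to finitely many equations which hold in $\E$. Thus they hold in $\E(\Omega)$ for small $\Omega$.

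(2) Set $P:=\mathrm t_\theta X$ and $R:=DX/\overline{\mathrm t}_\theta(DX)$. In (1), choose $\Omega\subset D^\circ(P,R)$. The lift is injective and $X$ is finite dimensional, so $X$ embeds into a finite product of bimodules $\End_K(Y)$ with $Y\in\W(\Omega)$. Hence $X$ is a submodule, and $DX$ is a factor module, of a direct sum of modules in $\W(\Omega)$. Then \eqref{Eq_orth} gives $P=0=R$.
\end{proof}

\subsection{Admissible subalgebras}

We enlarge $A_0$ by bimodules of the following kind.

\begin{Def}\label{Def_norm}
A finite dimensional bimodule $Q$ is \emph{negligible} if $Q\in\T_\theta$ and $DQ\in\F_\theta$. A subbimodule $\Gamma$ with $A_0\subset\Gamma\subset\E$ is \emph{admissible} if $\Gamma/A_0$ is negligible. The \emph{normalization} $\Lambda_\theta\subset\E$ is the sum of all admissible subbimodules.
\end{Def}

The basic negligible bimodules are $DR\otimes_KP$ with $P\in\T_\theta$ and $R\in\F_\theta$. Negligible bimodules are closed under factor bimodules and extensions. Therefore the sum of two admissible subbimodules is admissible, and $\Lambda_\theta$ is their directed union.

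For any finite dimensional bimodule $Q$ and any weight $\eta$, we have
\begin{equation}\label{Eq_tensor}
M\otimes_AQ\simeq D\Hom_A(M,DQ)=0\qquad(M\in\oT_\eta,\ DQ\in\F_\eta).
\end{equation}
In particular, $Q\otimes_AQ=0$ if $Q$ is negligible. This is the reason why no multiplicative condition is needed in Definition \ref{Def_norm}.

\begin{Thm}\label{Thm_local}
Every admissible subbimodule $\Gamma$ is a subalgebra of $\E$, and $A\to\Gamma$ is a local equivalence at $\theta$. In particular, $\Lambda_\theta$ is a subalgebra of $\E$.
\end{Thm}

\begin{proof}
Set $Q:=\Gamma/A_0$. The multiplication map $\Gamma\otimes_A\Gamma\to\E/\Gamma$ vanishes on the images of $A_0\otimes_A\Gamma$ and $\Gamma\otimes_AA_0$. Thus it factors through $Q\otimes_AQ=0$, so $\Gamma$ is a subalgebra.

By Lemma \ref{Lem_germ} (1), we can take a conical neighborhood $\Omega\subset D^\circ(Q,DQ)$ of $\theta$ and an algebra homomorphism $\Gamma\to\E(\Omega)$ compatible with the maps from $A$. Let $\eta\in\Omega$. We first show the following claim.
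\begin{itemize}
\item[($*$)] If $X\in\modu\Gamma$, then every $A$-submodule $X'\subset X$ belonging to $\oT_\eta$ is a $\Gamma$-submodule.
\end{itemize}
Indeed, the multiplication map $X'\otimes_A\Gamma\to X/X'$ factors through $X'\otimes_AQ$, which is zero by \eqref{Eq_tensor}.

We check the condition (a). Its ``if'' parts are clear, because $\Gamma$-submodules are $A$-submodules. By ($*$), the $A$-submodules $\mathrm t_\eta X$ and $\overline{\mathrm t}_\eta X$ are $\Gamma$-submodules. If $X\in\T_{\eta_\Gamma}$, then $\eta(X/\mathrm t_\eta X)\le0$ forces $X=\mathrm t_\eta X$. If $X\in\oT_{\eta_\Gamma}$, then $X/\overline{\mathrm t}_\eta X\in\F_\eta$ has a nonnegative value, so it is zero. In the same way, $X\in\F_{\eta_\Gamma}$ implies $\overline{\mathrm t}_\eta X=0$, and $X\in\oF_{\eta_\Gamma}$ implies $\mathrm t_\eta X=0$.

We next check (b). Restriction is faithful. Let $X_1,X_2\in\W_{\eta_\Gamma}$, and let $f\colon X_1\to X_2$ be $A$-linear. Its graph is an $A$-submodule of $X_1\oplus X_2$ isomorphic to $(X_1)_A\in\oT_\eta$. Thus $f$ is $\Gamma$-linear by ($*$), and restriction is full. Finally, $\Gamma\to\E(\Omega)$ extends the action of $A$ on any $Y\in\W_\eta$ to $\Gamma$. The resulting module lies in $\W_{\eta_\Gamma}$ by (a).
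\end{proof}

\subsection{Finite dimensionality}

The weight $\theta$ itself bounds ascending chains of admissible subalgebras.

\begin{Thm}\label{Thm_finite}
Any chain $A_0=\Gamma_0\subsetneq\Gamma_1\subsetneq\cdots$ of admissible subalgebras satisfies
\[
\theta(\Gamma_k/\Gamma_{k-1})>0\quad\text{and}\quad\sum_{k\ge1}\theta(\Gamma_k/\Gamma_{k-1})\le-\theta(A_0).
\]
If $\theta$ is rational or rigid, then $\Lambda_\theta$ is finite dimensional, and hence admissible.
\end{Thm}

\begin{proof}
The module $\Gamma_k/\Gamma_{k-1}$ is a nonzero factor module of $\Gamma_k/A_0\in\T_\theta$, which gives the first inequality. Lemma \ref{Lem_germ} (2) implies $\theta(\Gamma_k)\le0$ for all $k$, which gives the second one.

For the last statement, it suffices to show that the values of $\theta$ on nonzero modules in $\T_\theta$ have a positive lower bound. Then all such chains are finite, so the directed set of admissible subalgebras has a largest element. The lower bound is clear for rational $\theta$. Let $\theta=\sum_ia_i[U_i]\in C^\circ(U)$ and $0\ne M\in\T_\theta$. By Proposition \ref{Prop_known} (1), $\Hom(U,M[1])=0$ and $\Hom(U,M)\ne0$. Therefore
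\[
\theta(M)=\sum_ia_i\dim_K\Hom(U_i,M)\ge\min_ia_i>0.\qedhere
\]
\end{proof}

\section{A vanishing theorem over $\Lambda_\theta$}\label{Sec_vanish}

\subsection{Morphism complexes with coefficients in a bimodule}

Let $U,V$ be 2-term complexes, and set $P:=H^0(U)$ and $R:=H^{-1}(\nu V)$. For a bimodule $M$ of any dimension, consider the total Hom complex
\[
\mathcal H(M):=\Hom^\bullet_A(U,V\otimes_AM).
\]
It is concentrated in degrees $-1,0,1$, and $H^i\mathcal H(M)=\Hom(U,V\otimes_AM[i])$. The terms of $U$ and $V$ are finitely generated projective. Thus $\mathcal H$ is an exact functor which commutes with products and direct limits. If $A\to\Gamma$ is a homomorphism to a finite dimensional algebra, then
\begin{equation}\label{Eq_Euler}
\langle[U],[V]\rangle_\Gamma=\sum_{i=-1}^1(-1)^i\dim_KH^i\mathcal H(\Gamma).
\end{equation}

We need two computations.

\begin{Lem}\label{Lem_H}
In the setting above, the following statements hold.
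\begin{enumerate}
\item For any bimodule $M$, we have $H^{-1}\mathcal H(M)\simeq\Hom_{A^{\mathrm e}}(DR\otimes_KP,M)$.
\item If $\eta\in D^\circ(P,R)$ and $Y\in\W_\eta$, then $H^i\mathcal H(\End_K(Y))=0$ for $i\ne1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The left module $DR$ is the cokernel of $\Hom_A(V^0,A)\to\Hom_A(V^{-1},A)$. Hence every left module $L$ satisfies
\begin{equation}\label{Eq_left}
H^{-1}(V\otimes_AL)\simeq\Hom_{A^{\mathrm{op}}}(DR,L).
\end{equation}

(1) A cycle of degree $-1$ is a map $U^0\to V^{-1}\otimes_AM$ whose composites with both differentials vanish. Thus
\[
H^{-1}\mathcal H(M)=\Hom_A(P,H^{-1}(V\otimes_AM)).
\]
Now use \eqref{Eq_left} and adjunction.

(2) We have an isomorphism of complexes
\[
\mathcal H(DY\otimes_KY)\simeq(V\otimes_ADY)\otimes_K\Hom_A^\bullet(U,Y).
\]
By \eqref{Eq_left} and \eqref{Eq_orth}, $H^{-1}(V\otimes_ADY)\simeq\Hom_A(Y,R)=0$. So the first factor has cohomology only in degree $0$. By \eqref{Eq_orth} again, $\Hom_A(P,Y)=0$, so the second factor has cohomology only in degree $1$. The K\"unneth formula gives the assertion.
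\end{proof}

The next theorem is the key property of $\Lambda_\theta$. In concrete terms, a chain map from $U$ to $V\otimes_A\Lambda_\theta$ has a unique null-homotopy on each semistable module near $\theta$, and the entries of these homotopies already belong to $\Lambda_\theta$.

\begin{Thm}\label{Thm_vanish}
Let $U,V$ be 2-term complexes with $H^0(U)\in\T_\theta$ and $H^{-1}(\nu V)\in\F_\theta$. Then
\[
\Hom(U,V\otimes_A\Lambda_\theta[i])=0\qquad(i\neq1).
\]
In particular, if $\Lambda_\theta$ is finite dimensional, then
\[
\langle[U],[V]\rangle_{\Lambda_\theta}=-\dim_K\Hom(U,V\otimes_A\Lambda_\theta[1])\le0 .
\]
\end{Thm}

\begin{proof}
By assumption, $D^\circ(P,R)$ is a conical neighborhood of $\theta$. Taking products in Lemma \ref{Lem_H} (2), and then the direct limit over $\Omega\subset D^\circ(P,R)$, we get
\[
H^{-1}\mathcal H(\E)=0=H^0\mathcal H(\E).
\]
The long exact sequence for $0\to\Lambda_\theta\to\E\to\E/\Lambda_\theta\to0$ and Lemma \ref{Lem_H} (1) give
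\[
H^{-1}\mathcal H(\Lambda_\theta)=0,\qquad H^0\mathcal H(\Lambda_\theta)\simeq\Hom_{A^{\mathrm e}}(DR\otimes_KP,\E/\Lambda_\theta).
\]

It remains to show that any bimodule homomorphism $f\colon DR\otimes_KP\to\E/\Lambda_\theta$ is zero. Its source is finitely presented, so $f$ factors through $\E/\Gamma$ for some admissible $\Gamma$. Write the image in $\E/\Gamma$ as $\Gamma'/\Gamma$. It is negligible, being a factor bimodule of $DR\otimes_KP$. Then $\Gamma'/A_0$ is an extension of negligible bimodules, so $\Gamma'$ is admissible. Thus $\Gamma'\subset\Lambda_\theta$, and $f=0$.
\end{proof}

\subsection{Comparison to the $\tau$-tilting reduction}

At rigid weights, the normalization recovers Jasso's algebra.

\begin{Thm}\label{Thm_rigid}
A weight $\theta$ is rigid if and only if $\Lambda:=\Lambda_\theta$ is finite dimensional and $\theta_\Lambda=0$. If $\theta\in C^\circ(U)$, then restriction gives $\modu\Lambda\simeq\W_\theta$, so $\Lambda$ is Morita equivalent to $B_U$.
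\end{Thm}

\begin{proof}
Let $\theta\in C^\circ(U)$. Then $\Lambda$ is finite dimensional by Theorem \ref{Thm_finite}. By Proposition \ref{Prop_known} (1), we can apply Theorem \ref{Thm_vanish} with $V=U$. It gives
\[
\End(U\otimes_A\Lambda)\simeq\Hom(U,U\otimes_A\Lambda)=0.
\]
Thus every summand of $U\otimes_A\Lambda$ is contractible, and $\theta_\Lambda=0$. Theorem \ref{Thm_local} and Proposition \ref{Prop_known} (2) now yield
\[
\modu\Lambda=\W_{\theta_\Lambda}\simeq\W_\theta\simeq\modu B_U .
\]

Conversely, assume that $\Lambda$ is finite dimensional and $\theta_\Lambda=0$. The zero weight is rigid, so $\theta$ is rigid by Theorem \ref{Thm_local} and Proposition \ref{Prop_local} (2).
\end{proof}

\section{The main results on Euler forms}\label{Sec_main}

\subsection{The weight $\theta$ as a radical vector}

Theorem \ref{Thm_vanish} bounds the Euler form from above. Rigid weights give a bound from below.

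\begin{Lem}\label{Lem_positive}
Let $A\to\Gamma$ be a local equivalence on $\Omega$, and let $U$ be 2-term presilting with $\eta:=[U]\in\Omega$. If $\Gamma\in\oF_\eta$ or $D\Gamma\in\oT_\eta$, then
\[
q_\Gamma(\eta)=\dim_K\End(U\otimes_A\Gamma).
\]
In particular, $q_\Gamma(\eta)\ge0$, and the inequality is strict if $\eta_\Gamma\ne0$.
\end{Lem}

\begin{proof}
We use \eqref{Eq_Euler} with $V=U$. Proposition \ref{Prop_local} (1) gives $H^1\mathcal H(\Gamma)=0$. We have $P\in\T_\eta$ and $R\in\F_\eta$ by Proposition \ref{Prop_known} (1). Thus $\Hom_A(P,\Gamma)=0$ or $\Hom_A(D\Gamma,R)=0$. In either case, there is no nonzero bimodule homomorphism $DR\otimes_KP\to\Gamma$. Hence $H^{-1}\mathcal H(\Gamma)=0$ by Lemma \ref{Lem_H} (1).
\end{proof}

For a $g$-tame algebra, the two bounds meet at $\theta$.

\begin{Thm}\label{Thm_radical}
Let $A$ be $g$-tame, and assume that $\Lambda:=\Lambda_\theta$ is finite dimensional.
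\begin{enumerate}
\item We have $\langle\theta,x\rangle_\Lambda+\langle x,\theta\rangle_\Lambda=0$ for all $x\in K_0(\proj A)_\R$.
\item Define $\delta\in K_0(\modu A)_\R$ by $x(\delta)=\langle x,\theta\rangle_\Lambda$. Then $\theta(\delta)=0$, and $\delta$ is a nonnegative combination of the classes of simple modules. Moreover, $\delta=0$ if and only if $\theta$ is rigid.
\item If $\Lambda_A$ has no nonzero $\theta$-semistable submodule, then $q_\Lambda$ is positive semidefinite.
\end{enumerate}
\end{Thm}

\begin{proof}
Take $\Omega$ on which $A\to\Lambda$ is a local equivalence. The cones $C^\circ(S)$ of 2-term silting complexes have an open dense union, so rational rigid weights are dense.

(1) Consider the open sets
\[
\Omega_-:=\Omega\cap(\theta-C^\circ(A)),\qquad\Omega_+:=\Omega\cap(\theta+C^\circ(A)).
\]
Both have $\theta$ in their closures. Let $x\in\Omega_-$ and $y\in\Omega_+$ be rational and rigid. Take 2-term presilting complexes $U$ and $V$ whose classes are positive multiples of $x$ and $y$, respectively. By \eqref{Eq_mono}, we have
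\[
H^0(U)\in\T_x\subset\T_\theta,\qquad H^{-1}(\nu V)\in\F_y\subset\F_\theta.
\]
By \eqref{Eq_mono} and Lemma \ref{Lem_germ} (2), we also have
\[
\Lambda\in\oF_\theta\subset\oF_x,\qquad D\Lambda\in\oT_\theta\subset\oT_y .
\]
Thus Theorem \ref{Thm_vanish} and Lemma \ref{Lem_positive} give
\[
\langle x,y\rangle_\Lambda\le0,\qquad q_\Lambda(x)\ge0,\qquad q_\Lambda(y)\ge0.
\]
By density, these inequalities hold on the closures of $\Omega_-$ and $\Omega_+$. Setting $x=y=\theta$, we get $q_\Lambda(\theta)=0$.

For each $\lambda\in C^\circ(A)$, the function $t\mapsto q_\Lambda(\theta+t\lambda)$ therefore has a local minimum at $t=0$. Its derivative $\langle\theta,\lambda\rangle_\Lambda+\langle\lambda,\theta\rangle_\Lambda$ vanishes. Since $C^\circ(A)$ spans $K_0(\proj A)_\R$, the assertion follows.

(2) We have $\theta(\delta)=q_\Lambda(\theta)=0$. For $P\in\proj A$, (1) and $\Lambda\in\oF_\theta$ give
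\[
[P](\delta)=-\langle\theta,[P]\rangle_\Lambda=-\theta(P\otimes_A\Lambda)\ge0 .
\]
So the coordinates of $\delta$ are nonnegative.

If $\theta$ is rigid, then $\theta_\Lambda=0$ by Theorem \ref{Thm_rigid}, and $\delta=0$. Conversely, let $\delta=0$. Then $\theta(\Lambda)=0$, so $\Lambda\in\W_\theta$. Every simple $\Lambda$-module is a factor module of $\Lambda$, and hence has a nonnegative value under $\theta$. All of them occur as composition factors of $\Lambda$, so $\theta(\Lambda)=0$ forces all these values to be zero. Thus $\theta_\Lambda=0$, and $\theta$ is rigid by Theorem \ref{Thm_rigid}.

(3) Since $\Lambda\in\oF_\theta$, the assumption means $\Lambda\in\F_\theta$. This is an open condition on the weight, so Lemma \ref{Lem_positive} and density give $q_\Lambda\ge0$ near $\theta$. By (1), $q_\Lambda(\theta+x)=q_\Lambda(x)$ for all $x$. Thus $q_\Lambda\geq0$ everywhere.
\end{proof}

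We call $\delta$ the \emph{null root} of $\theta$.

\subsection{Non-rigid weights}

We now prove the remaining parts of Theorem \ref{Thm_intro_2}.

\begin{Thm}\label{Thm_nonrigid}
Let $A$ be $g$-tame, and let $\theta$ be a non-rigid weight such that $\Lambda:=\Lambda_\theta$ is finite dimensional.
\begin{enumerate}
\item Let $L$ be the smallest rational subspace of $K_0(\proj A)_\R$ containing $\theta$. Then some neighborhood of $\theta$ in $L$ is disjoint from $\Cone$.
\item There are indecomposable $\tau$-rigid $\Lambda$-modules $M_k$ with $\dim_K\End_\Lambda(M_k)/(\dim_KM_k)^2\to0$.
\end{enumerate}
\end{Thm}

\begin{proof}
We keep the sets $\Omega$ and $\Omega_-$ from the proof of Theorem \ref{Thm_radical}. By Theorem \ref{Thm_rigid}, we have $\theta_\Lambda\ne0$.

(1) The radical of the integral quadratic form $q_\Lambda$ is a rational subspace containing $\theta$. Hence $q_\Lambda$ vanishes on $L$.

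The submodules $X$ of $\Lambda_A$ have only finitely many classes in $K_0(\modu A)$, and each satisfies $\theta(X)\le0$. If $\theta(X)=0$, then $\eta(X)=0$ for all $\eta\in L$ by the minimality of $L$. Therefore there is an open neighborhood $N\subset L\cap\Omega$ of $\theta$ in $L$ such that $\Lambda\in\oF_\eta$ and $\eta_\Lambda\ne0$ for all $\eta\in N$. By Lemma \ref{Lem_positive}, a rational rigid weight $\eta\in N$ would satisfy $q_\Lambda(\eta)>0$. So $N$ contains no rational rigid weight.

If $N$ met some $C^\circ(U)$, then $N\cap C^\circ(U)$ would be a nonempty open subset of the rational subspace $L\cap\sum_i\R[U_i]$. It would then contain a rational point, a contradiction.

(2) Choose rational rigid weights $x_k\in\Omega_-$ converging to $\theta$. Take 2-term presilting complexes $U_k$ with $[U_k]=m_kx_k$ and $m_k>0$. Fix a norm on $K_0(\proj\Lambda)_\R$, and let $r$ be the dimension of this space. Since $\theta_\Lambda\ne0$, we may assume $\|(x_k)_\Lambda\|\ge c$ for a constant $c>0$.

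The presilting complex $U_k\otimes_A\Lambda$ has at most $r$ nonisomorphic indecomposable summands. Thus one of them, say $X_k$ with multiplicity $a_k$, satisfies $a_k\|[X_k]\|\ge cm_k/r$. Lemma \ref{Lem_positive} gives $a_k^2\dim_K\End(X_k)\le m_k^2\,q_\Lambda(x_k)$. Hence
\[
\frac{\dim_K\End(X_k)}{\|[X_k]\|^2}\le\frac{r^2}{c^2}\,q_\Lambda(x_k)\longrightarrow0 .
\]
In particular $\|[X_k]\|\to\infty$, so $X_k$ is not a shifted projective module for large $k$. By \cite[Theorem 3.2]{AIR}, $X_k$ is then a minimal projective presentation of the indecomposable $\tau$-rigid module $M_k:=H^0(X_k)$. Minimality gives $\|[X_k]\|\le c'\dim_KM_k$, where $c'$ depends only on $\Lambda$ and the norm. Since $\End_\Lambda(M_k)$ is a factor algebra of $\End(X_k)$, the assertion follows.
\end{proof}

We obtain the following form of Demonet's conjecture.

\begin{Cor}\label{Cor_Demonet}
For any finite dimensional algebra $A$, the following conditions are equivalent.
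\begin{enumerate}
\item[(a)] Some element of $K_0(\proj A)$ is non-rigid.
\item[(b)] Some non-rigid weight $\theta$ has a finite dimensional normalization.
\end{enumerate}
In particular, $A$ is brick finite if and only if all lattice points are rigid and all normalizations of $A$ are finite dimensional.
\end{Cor}

\begin{proof}
(a)$\Rightarrow$(b) follows from Theorem \ref{Thm_finite}.

(b)$\Rightarrow$(a) If all lattice points were rigid, then all rational weights would be rigid, and $A$ would be $g$-tame. This contradicts Theorem \ref{Thm_nonrigid} (1), because rational points are dense in $L$.

The last statement follows from this equivalence, Theorem \ref{Thm_finite} and Proposition \ref{Prop_known} (5).
\end{proof}

\begin{Rem}
A counterexample to Demonet's conjecture would thus give, at each non-rigid weight $\theta$, an infinite chain $A_0\subsetneq\Gamma_1\subsetneq\Gamma_2\subsetneq\cdots$ of finite dimensional algebras. All of them would be locally equivalent to $A$ at $\theta$, and would satisfy
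\[
(\Gamma_k/A_0)\otimes_A(\Gamma_k/A_0)=0,\qquad\sum_k\theta(\Gamma_k/\Gamma_{k-1})<\infty .
\]
We have not been able to exclude such chains, and we know no example of one.
\end{Rem}

We end with an example showing that factor algebras do not suffice, and that new operators have to be adjoined.

\begin{Ex}\label{Ex_main}
Let $\Gamma$ be given by arrows $a,b\colon1\to2$ and $c\colon2\to1$, composed from left to right, with the relations $bc=cb=cac=0$. It has the basis
\[
e_1,\ e_2,\ a,\ b,\ c,\ ac,\ ca,\ aca .
\]
Let $A$ be the subalgebra spanned by all of these except $c$, and set $\theta:=[e_1A]-[e_2A]$. The Kronecker algebra is a factor algebra of $A$, so $\W_\theta$ has infinitely many simple objects. Thus $\theta$ is non-rigid by Proposition \ref{Prop_known} (2).

Write $S_1,S_2$ for the simple $A$-modules. Then $\Gamma/A\simeq DS_2\otimes_KS_1$ is negligible. Let $\eta\in D^\circ(S_1,S_2)$ and $Y\in\W_\eta$. The K\"unneth formula and \eqref{Eq_orth} give
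\[
\Ext^i_{A^{\mathrm e}}(DS_2\otimes_KS_1,\End_K(Y))=0\qquad(i=0,1).
\]
So $A\to\End_K(Y)$ extends uniquely to a bimodule homomorphism from $\Gamma$, and we obtain $\Gamma\to\E$.

The $\Gamma$-modules $e_1\Gamma/b\Gamma$ and $e_1\Gamma/a\Gamma$ are $\theta$-semistable over $A$, because $a$ acts bijectively between the two vertex spaces of the first, and $b$ does so for the second. Their direct sum is a faithful $\Gamma$-module. Therefore $\Gamma\to\E$ is injective, and
\[
A=A_0\subsetneq\Gamma\subset\Lambda_\theta .
\]
In particular, every proper factor algebra of $A$ loses some $\theta$-semistable module. Counting the basis elements, we find
\[
q_A(\theta)=2+2-3=1,\qquad q_\Gamma(\theta)=2+2-3-1=0 .
\]
The Euler form of $A$ is positive at the non-rigid weight $\theta$, and adjoining the operator $c$ makes $\theta$ isotropic.
\end{Ex}

\end{document}
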